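\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\TM}{{\widetilde M}}
\newcommand{\TP}{{\widetilde P}}
\newcommand{\Tf}{{\widetilde f}}
\newcommand{\Tg}{{\widetilde g}}
\newcommand{\Tp}{{\widetilde p}}
\newcommand{\Tom}{{\widetilde\omega}}
\newcommand{\Ha}{{\widehat a}}
\newcommand{\Hb}{{\widehat b}}
\newcommand{\He}{{\widehat e}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{{\epsilon}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ind}{ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

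\begin{document}
\title[Families of blow ups]{Families of blow ups: short proofs of three theorems of McDuff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McDuff proved three theorems that use the topology of a closed manifold $M$ to produce nontrivial families of its one point blow up $\TM$. We give short topological proofs of all three. The first, on $\pi_0(\Diff\TM)$, follows from the action of a single diffeomorphism on the universal cover. The second, on $\pi_1(\Diff\TM)$, follows from three cup products. The third, on the homology of $B\Ham\TM$, was originally proved with parametric Gromov--Witten invariants. We deduce it from the second by the Hurewicz theorem, so that no holomorphic curves are needed.
\end{abstract}

\maketitle

\section{Main results}

Let $M$ be a closed connected oriented manifold of dimension $2n\ge4$. Write $\TM$ for its blow up at a point $p$, $\Sigma\cong\C P^{n-1}$ for the exceptional divisor, and $\phi:\TM\to M$ for the blow down map. Letting $p$ move produces bundles with fiber $\TM$. The three theorems of McDuff's paper~\cite{M} say that many of these bundles are nontrivial. The purpose of this note is to prove those theorems, in full, by elementary algebraic topology. Remark~\ref{rmk:compare} compares the old and new proofs.

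We first fix notation. Let $P\to Z$ be a smooth $M$-bundle with a section $s$ whose normal bundle $\nu$ has a Hermitian structure. Blowing up along $s$ gives an $\TM$-bundle $\TP\to Z$ and a blow down map $\phi_P:\TP\to P$. We denote by $\Aut X$ the monoid of self homotopy equivalences of $X$. It is a union of components of the space $X^X$ of all self maps, so that $\pi_2(B\Aut X)=\pi_1(X^X,\id)$.

The graph of a loop $\gamma$ in $M$ is a section of $M\times S^1\to S^1$. Its normal bundle is oriented, and so has a Hermitian structure that is unique up to homotopy. Blowing up this graph defines a homomorphism
$$
\Tf_*:\pi_1M\to\pi_1(B\Diff\TM)=\pi_0(\Diff\TM).
$$

\begin{thm}[{\cite[Theorem~1.1]{M}}]\label{thm:one}
The kernel of $\Tf_*$ has the following properties.
\begin{itemize}
\item[(i)] Its action on $\pi_iM$ is trivial when $1\le i<2n$. Hence it is central in $\pi_1M$.
\item[(ii)] It is trivial if $M$ is a blow up.
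\item[(iii)] It is trivial if $\chi(M)\ne0$.
\end{itemize}
\end{thm}

Our proof gives the same conclusions for the kernel of the composite $\pi_1M\to\pi_0(\Aut\TM)$.

Next take $Z=S^2$. Let $\Diff^U(M,p)$ be the group of diffeomorphisms that fix $p$ and have unitary derivative there. An element $[\sigma]$ of $\pi_2(B\Diff^U(M,p))$ is represented by a triple $(P,s,\nu)$ over $S^2$ as above. Put
$$
\Cc:=\{a\in H^2(M;\R):a^n\ne0\}.
$$
One calls $M$ {\bf $c$-symplectic} if this open set is nonempty. Suppose that $\pi_1M=0$ and $a\in\Cc$, and let $x\in H^2(P;\R)$ be the pullback of the generator of $H^2(S^2)$. By the Wang sequence, $a$ extends to a class $a'$ on $P$, which is unique up to adding a multiple $mx$. Since $(a'+mx)^{n+1}=(a')^{n+1}+(n+1)m\,(a')^nx$ and $(a')^nx\ne0$, exactly one extension $\Ha$ satisfies $\Ha^{\,n+1}=0$. This is the {\bf coupling class}. Set
$$
I_a([\sigma]):=\int_{S^2}s^*\Ha,\qquad I_c([\sigma]):=\int_{S^2}c_1(\nu).
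$$
The element $[\sigma]$ is {\bf homologically visible} if $I_c([\sigma])\ne0$ or if $I_a([\sigma])\neq0$ for some $a\in\Cc$.

\begin{thm}[{\cite[Theorem~1.4]{M}}]\label{thm:two}
If $M$ is simply connected and $c$-symplectic, then no homologically visible element lies in the kernel of the blow up homomorphism
$$
\pi_2(B\Diff^U(M,p))\to\pi_2(B\Diff\TM)\to\pi_2(B\Aut\TM).
$$
\end{thm}

Finally, let $(M,\omega)$ be symplectic. For small $\eps>0$, the symplectic $\eps$-blow up of $M\times M$ along the diagonal is a bundle over $M$ with fiber $(\TM,\Tom_\eps)$. As a smooth bundle it is the blow up considered above, formed with an $\omega$-compatible Hermitian structure on $\nu=TM$. When $\pi_1M=0$, the identity component of the symplectomorphism group of $\TM$ is the Hamiltonian group, and this bundle has a classifying map
$$
\Tf_\eps:M\to B\Ham(\TM,\Tom_\eps).
$$
Let $\Cc^*\subset H^*(M;\Q)$ be the subalgebra generated by $H^2(M;\Q)$, and let $\Cc_*\subset H_*(M;\Q)$ be its annihilator.

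\begin{thm}[{\cite[Theorem~1.9]{M}}]\label{thm:three}
If $(M,\omega)$ is simply connected, then $\Cc_*$ contains the kernel of
$$
(\Tf_\eps)_*:H_*(M;\Q)\to H_*\bigl(B\Ham(\TM,\Tom_\eps);\Q\bigr).
$$
\end{thm}

McDuff's companion result for arbitrary $\pi_1M$ can also be proved without holomorphic curves.

\begin{prop}[{\cite[Proposition~1.10]{M}}]\label{prop:four}
Let $Z$ be a closed oriented simply connected manifold and $\sigma:Z\to(M,\omega)$ a smooth map with $\sigma_*[Z]\ne0$ in $H_*(M;\Q)$. Let $f:Z\to B\Ham(\TM,\Tom_\eps)$ classify the $\eps$-blow up of $M\times Z$ along the graph of $\sigma$. Then $f_*[Z]\ne0$ in rational homology in each of the following cases:
\begin{itemize}
\item[(i)] $\sigma_*[Z]\notin\Cc_*$;
\item[(ii)] $Z=S^{2k}$ and $(M,\omega)$ has the hard Lefschetz property, i.e.\ multiplication by $[\omega]^j$ is an isomorphism $H^{n-j}(M;\R)\to H^{n+j}(M;\R)$ for $0\le j\le n$.
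\end{itemize}
\end{prop}

\begin{rmk}\label{rmk:compare}
(i) In \cite[\S2]{M}, Theorem~\ref{thm:one} is proved by identifying $\ker\Tf_*$ in terms of a space of blow down maps. One transversality argument then deforms loops of embedded divisors, and a second produces a loop of coincidence points. These three steps are not needed here. We keep two of McDuff's observations: spheres of dimension less than $2n$ lift to $\TM$, and deck transformations permute the lifts of an exceptional divisor. She applies the second to $M$ in order to prove (ii). Applied to $\TM$, it also gives (i). For (iii) we compare one fixed point index before and after blowing up. The use of Nielsen classes for questions of this kind goes back to Gottlieb~\cite{G} and Jiang (see~\cite{J}).

(ii) In \cite[\S3]{M}, Theorem~\ref{thm:two} is proved by computing the volume of $\TP$ as a polynomial in $\eps$, using a symplectic form near $s$ and a toric model. Our proof is a shorter algebraic form of that argument; see Remark~\ref{rmk:vol}.

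(iii) The largest saving is in Theorem~\ref{thm:three}. The proof in \cite[\S4]{M} constructs characteristic classes of all even degrees from parametric Gromov--Witten invariants, whose definition requires virtual cycles in general. But the image of $\Tf_\eps^{\,*}$ is a ring, so only degree $2$ has to be considered. In that degree the statement follows from Theorem~\ref{thm:two}.

(iv) We do not discuss the further results of \cite{M} on many point blow ups and on $4$-manifolds.
\end{rmk}

\begin{rmk}
In dimension $4$, earlier results on the symplectomorphism group of a blow up were obtained with holomorphic curves by Lalonde--Pinsonnault~\cite{LP} and K\c edra~\cite{K}. The diffeomorphism used in \S\ref{sec:one} comes from the classical point pushing construction; see Palmer--Tillmann~\cite{PT}. The methods of \S\ref{sec:two} also have precedents. The relation $a^{n+1}=0$ is used in a similar way by K\c edra--McDuff~\cite{KM}, and L\^e--Ono~\cite{LO} show that a particular bundle over $S^2$ is nontrivial by computing its cohomology ring. More recently, Pedroza~\cite{P} detected Hamiltonian loops on blow ups by Weinstein's morphism, and Hertl~\cite{H} detected twisted blow up families in $\pi_2(B\Aut)$ by derivations of Sullivan models.
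\end{rmk}

\section{The fundamental group}\label{sec:one}

This section proves Theorem~\ref{thm:one}. Fix a closed coordinate ball $B$ centered at $p$, inside which the blow up is performed. Since $M$ is oriented, a loop $\gamma$ at $p$ extends to a loop of embeddings $B\to M$ based at the inclusion. Isotopy extension gives $g_t\in\Diff M$, $t\in I=[0,1]$, such that
$$
g_0=\id,\qquad g_t(p)=\gamma(t),\qquad g:=g_1\mbox{ is the identity on }B.
$$
Let $\Tg\in\Diff\TM$ equal $g$ on $M\setminus B$ and the identity on $\phi^{-1}(B)$. Thus
\begin{equation}\label{eq:comm}
\phi\circ\Tg=g\circ\phi.
\end{equation}
The map $(y,t)\mapsto(g_t(y),t)$ identifies the mapping torus of $g$ with $M\times S^1$, and takes $B\times S^1$ to a tubular neighborhood of the graph of $\gamma$. So the blow up along this graph is the mapping torus of $\Tg$. In particular, if $\gamma\in\ker\Tf_*$ then $\Tg$ is homotopic to the identity. This is all that we shall use.

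Choose a base point $\Tp\in\Sigma$, and let $E\in\pi_2(\TM,\Tp)$ be the class of a line in $\Sigma$.

\begin{lemma}\label{le:free}
No nontrivial element of $\pi_1(\TM,\Tp)$ fixes $E$.
\end{lemma}

\begin{proof}
Identify $\pi_2\TM$ with $H_2$ of the universal cover, on which $\pi_1\TM$ acts by deck transformations. Since $\Sigma$ is simply connected, its preimage consists of disjoint copies of $\Sigma$ that are permuted freely. A line in one copy has intersection number $-1$ with that copy and $0$ with the others. Hence lines in different copies are not homologous.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:one} (i) and (ii)]
Recall that if $h_t$ is a free homotopy from the identity to a based map $h$, then $h_*$ acts on each homotopy group as does the loop traced by the base point. Thus $g_*$ is the action of $\gamma$. Similarly, if $\Tg\simeq\id$ then $\Tg_*$ is the action of some $\delta\in\pi_1(\TM,\Tp)$.

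Now $\Tg$ is the identity on $\Sigma$, so $\delta$ fixes $E$. By Lemma~\ref{le:free}, $\delta=1$, and so $\Tg_*=\id$ on every $\pi_i(\TM,\Tp)$. By~\eqref{eq:comm}, $\gamma$ acts trivially on the image of $\phi_*:\pi_i\TM\to\pi_iM$. For $i<2n$ this image is all of $\pi_iM$, because $\TM$ contains $M\setminus\{p\}$, and $\pi_i(M\setminus\{p\})\to\pi_iM$ is onto by general position. This proves (i).

In particular $\gamma$ acts trivially on $\pi_2M$. If $M$ is a blow up, then Lemma~\ref{le:free} applies to $M$ and gives $\gamma=1$. This proves (ii).
\end{proof}

For (iii) we use the classical fixed point index \cite[Ch.~I]{J}. Let $h$ be a self map of a closed connected manifold $X$. Each open and closed subset $F$ of $\Fix h$ has an integer index, which depends only on $h$ near $F$. It is $0$ if $F=\emptyset$, and is $\chi(X)$ if $h=\id$ and $F=X$. Moreover, if $h_t$ is a homotopy and $F$ is open and closed in
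$$
K:=\{(y,t)\in X\times I:h_t(y)=y\},
$$
then all the slices $F_t\subset\Fix h_t$ have the same index.

Let $q:X'\to X$ be the universal cover. For a lift $h':X'\to X'$ of $h$, put $F(h'):=q(\Fix h')$. The next lemma is standard, but we recall its proof.

\begin{lemma}\label{le:index}
The set $F(h')$ is open and closed in $\Fix h$. Its index $\ind(h')$ is constant along any lift $h'_t$ of a homotopy $h_t$.
\end{lemma}

\begin{proof}
It suffices to see that the condition $y\in F(h'_t)$ is locally constant on $K$. There is an endomorphism $\theta$ of the deck group, independent of $t$, such that $h'_t\alpha=\theta(\alpha)h'_t$. Choose a local section $y\mapsto y'$ of $q$. On $K$ we have $h'_t(y')=\tau y'$ for a locally constant deck transformation $\tau$. Then $h'_t$ fixes $\alpha y'$ exactly when $\theta(\alpha)\tau=\alpha$, and the existence of such an $\alpha$ depends only on $\tau$.
\end{proof}

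\begin{proof}[\bf Proof of Theorem~\ref{thm:one} (iii)]
Suppose that $\Tg\simeq\id$ and $\gamma\ne1$. We show that $\chi(M)=0$.

Lift $g_t$ to the universal cover $M'$, starting at the identity and ending at a lift $g'$ of $g$. By Lemma~\ref{le:index}, $\ind(g')=\chi(M)$. For $y\in B$ the loop $t\mapsto g_t(y)$ is freely homotopic to $\gamma$, so none of its lifts is closed. Hence $F(g')\subset M\setminus B$.

Since $\phi$ is an isomorphism on $\pi_1$, the universal cover of $\TM$ is the fiber product $\TM\times_MM'$. By~\eqref{eq:comm}, $\Tg':=(\Tg,g')$ is a lift of $\Tg$. The sets $F(\Tg')$ and $F(g')$ coincide, and lie in the open set $M\setminus B$ where $\Tg=g$. Therefore
$$
\ind(\Tg')=\ind(g')=\chi(M).
$$
On the other hand, the homotopy $\Tg\simeq\id$ lifts to a homotopy from $\Tg'$ to a deck transformation. A deck transformation is either the identity or has no fixed points. So $\chi(M)$ equals $\chi(\TM)$ or $0$. The first is impossible, because $\chi(\TM)=\chi(M)+n-1$ and $n\ge2$.
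\end{proof}

\section{The $c$-symplectic case}\label{sec:two}

In this section cohomology has real coefficients. Consider a blow up $\TP\to Z$ over a closed oriented base. Let $D={\mathbb P}(\nu)\subset\TP$ be the union of the exceptional divisors and $e\in H^2(\TP)$ its Poincar\'e dual. Multiplication by $e$ is restriction to $D$ followed by push forward. Hence, for $w\in H^*(\TP)$,
\begin{equation}\label{eq:dual}
w|_D=0\ \Longrightarrow\ we=0,\qquad\mbox{and}\qquad\int_{\TP}we=\int_Dw.
\end{equation}
The normal bundle of $D$ is the tautological line bundle, so $\xi:=-e|_D$ is the fiberwise hyperplane class. In particular the class $e_0:=e|_{\TM}$ satisfies $e_0(E)=-1$. Since $\phi$ has degree one, we may regard $H^*(M)$ as a subring of $H^*(\TM)$.

A bundle over $S^2$ whose class in $\pi_2(B\Aut\TM)$ vanishes is fiber homotopy trivial. Therefore Theorem~\ref{thm:two} is contained in the next proposition, which makes no assumption on $\pi_1M$.

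\begin{prop}\label{prop:key}
Let $(P,s,\nu)$ be a triple over $S^2$. Suppose that $\Ha\in H^2(P)$ restricts to a class $a\in\Cc$ and satisfies $\Ha^{\,n+1}=0$. If $\TP\to S^2$ is fiber homotopy trivial, then the numbers $\lambda:=\int_{S^2}s^*\Ha$ and $\ell:=\int_{S^2}c_1(\nu)$ both vanish.
\end{prop}

\begin{proof}
Put $u:=\phi_P^*\Ha$, and let $x$ be the pullback of the generator of $H^2(S^2)$. Whether or not $\TP$ is trivial, we have
\begin{equation}\label{eq:three}
u^{n+1}=0,\qquad(u-\lambda x)\,e=0,\qquad\int_{\TP}e^{n+1}=(-1)^{n+1}\ell.
\end{equation}
The first identity is pulled back from $P$. The second follows from~\eqref{eq:dual}, since $\phi_P$ maps $D$ to the section $s$ and so $u|_D=\lambda x|_D$. The third follows from~\eqref{eq:dual} and the projective bundle relation $\xi^n+\ell x\,\xi^{n-1}=0$ in $H^*(D)$; see \cite[\S20]{BT}.

A fiber homotopy trivialization identifies $H^*(\TP)$ with $H^*(\TM)[x]/(x^2)$, in such a way that restriction to the fiber is given by $x\mapsto0$. Thus
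$$
u=a+mx,\qquad e=e_0+kx
$$
for some $m,k\in\R$. We read the identities~\eqref{eq:three} in order. The first says that $(n+1)m\,a^nx=0$, so $m=0$. The coefficient of $x$ in the second then says that $ka=\lambda e_0$. Evaluating on $E$ gives $\lambda=0$, and hence $k=0$. Finally $e^{n+1}=e_0^{n+1}=0$ because $\dim\TM=2n$, so the third gives $\ell=0$.
\end{proof}

\begin{rmk}\label{rmk:vol}
The volume polynomial of \cite[\S3]{M} is $\frac1{(n+1)!}\int_{\TP}(u+\mu x-\eps e)^{n+1}$, where $\mu$ is the area of the base. It can be recovered by expanding this power and using~\eqref{eq:three}.
\end{rmk}

\section{The symplectic case}\label{sec:three}

Let $(M,\omega)$ be symplectic and write $G:=\Ham(\TM,\Tom_\eps)$. Since $G$ is path connected, $BG$ is simply connected. Let $\sigma:Z\to M$ be a smooth map from a closed simply connected manifold, and let $f:Z\to BG$ classify the blow up $\TP\to Z$ of $M\times Z$ along the graph of $\sigma$.

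\begin{lemma}\label{le:ring}
The image of $f^*:H^*(BG;\Q)\to H^*(Z;\Q)$ contains $\sigma^*(\Cc^*)$.
\end{lemma}

\begin{proof}
Let $\tau:S^2\to Z$ be a smooth map such that $f\circ\tau$ is null homotopic. Then the blow up of $M\times S^2$ along the graph of $\sigma\circ\tau$ is a trivial bundle. Apply Proposition~\ref{prop:key} with $\Ha=pr_M^*(a)$. It shows that $\sigma^*a$ vanishes on $[\tau]$ for all $a\in\Cc$. The same then holds for all $a\in H^2(M;\R)$, because $\Cc$ is open and nonempty.

Both $Z$ and $BG$ are simply connected, so by the Hurewicz theorem $\pi_2=H_2$ for each of them. Thus, for $a\in H^2(M;\Q)$, the linear form $\sigma^*a$ vanishes on the kernel of $f_*:H_2(Z;\Q)\to H_2(BG;\Q)$. It therefore lies in the image of $f^*$. This image is a subalgebra, and the classes $\sigma^*a$ generate $\sigma^*(\Cc^*)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:three} and Proposition~\ref{prop:four} (i)]
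Let $z\in H_*(Z;\Q)$ satisfy $f_*z=0$. Given $\kappa\in\Cc^*$, use Lemma~\ref{le:ring} to write $\sigma^*\kappa=f^*c$. Then
$$
\kappa(\sigma_*z)=c(f_*z)=0.
$$
Hence $\sigma_*z\in\Cc_*$. Taking $Z=M$ and $\sigma=\id$ gives the theorem, and taking $z=[Z]$ gives part (i) of the proposition.
\end{proof}

It remains to prove Proposition~\ref{prop:four} (ii). As in \cite{M}, we use Blanchard's theorem \cite{B,LM}: if a closed symplectic manifold $X$ has the hard Lefschetz property, then every class in $H^*(X;\R)$ extends to the total space of the universal $X$-bundle over $B\Ham X$.

\begin{proof}[\bf Proof of Proposition~\ref{prop:four} (ii)]
By (i) we may assume that $k\ge2$. We use real coefficients and put $a:=[\omega]$. Recall that
$$
H^*(\TM)=H^*(M)\oplus\langle e_0,\dots,e_0^{n-1}\rangle,\qquad e_0\cdot H^{>0}(M)=0.
$$
For $0<j<n$, multiplication by $[\Tom_\eps]^j=a^j+(-\eps e_0)^j$ maps each summand of $H^{n-j}(\TM)$ isomorphically onto the corresponding summand of $H^{n+j}(\TM)$. Also $[\Tom_\eps]^n\ne0$. Hence $\TM$ has the hard Lefschetz property.

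Choose $b\in H^{2k}(M)$ with $b(\sigma_*[Z])=1$, and let $\Ha,\Hb,\He$ be any extensions of $a,b,e_0$ to the universal bundle over $BG$. Put $\psi:=pr_M\circ\phi_P:\TP\to M$, and now let $x\in H^{2k}(\TP)$ be the pullback of the generator of $H^{2k}(S^{2k})$. By the Wang sequence, restriction from $\TP$ to the fiber is injective in degree $2$, and has kernel $\R x$ in degree $2k$. So $\Ha,\Hb,\He$ pull back to $\psi^*a$, $\psi^*b+mx$ and $e$ respectively, for some $m\in\R$.

The fiber integrals of $\Hb\,\Ha^{\,n}$ and $\Hb\,\He^{\,n}$ are classes in $H^{2k}(BG)$. Since $ba^n=0$ and $\psi^*b|_D=x|_D$, their values on $f_*[Z]$ are
$$
\int_{\TP}(\psi^*b+mx)\,\psi^*a^n=m\int_Ma^n,\qquad
\int_{\TP}(\psi^*b+mx)\,e^n=(-1)^{n-1}(1+m).
$$
These numbers cannot both vanish. Hence $f_*[Z]\ne0$.
\end{proof}

\begin{rmk}
The proof of Lemma~\ref{le:ring} uses only that $\Cc\ne\emptyset$ and that $G$ is path connected. Thus Theorem~\ref{thm:three} holds for every simply connected almost complex $c$-symplectic manifold, with $\Ham(\TM,\Tom_\eps)$ replaced by the identity component of $\Diff\TM$ or of $\Aut\TM$.
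\end{rmk}

\end{document}
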